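\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bB}{\mathbb B}
\newcommand{\bfP}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Counting restarts]{Conditioning a Markov process at a large
exponential time: a proof by counting restarts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a regular state of a transient Borel right process. Evans and
Hening showed that three killed processes have the same law: the process
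conditioned to be at $a$ at a large exponential time and killed then, the
process conditioned to hit $a$ and killed at its last visit, and a
recurrent ``bang-bang'' process killed at an independent exponential level
of its local time $L$.

We give an elementary proof. Summing over the number of times that the
bang-bang process has been restarted produces the series for $e^{qL_t}$,
and killing at rate $q$ cancels this factor. The equality of the three laws
uses only the strong Markov property and the defining properties of local
time, and it needs no resolvent densities. We also derive in a few lines the
characteristics of an $h$-transformed one-dimensional diffusion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

Consider a particle that never moves and has an exponential lifetime $\zeta$
with rate $q$. Replace it by a fresh copy each time it dies. The probability
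of exactly $n$ replacements by time $t$ is
\[
\bP\{\zeta>t\}\,\frac{(qt)^n}{n!}.
\]
Allowing replacements thus multiplies the probability of being alive by
$e^{qt}$. Killing the resulting immortal particle at an independent
exponential time with rate $q$ multiplies it by $e^{-qt}$, and we are back
where we began.

We show that this calculation, with local time in place of $t$, proves the
main result of Evans and Hening \cite[Theorems 1.1 and 1.2]{EH}.
(References to \cite{EH} are to the arXiv version.)

Let $X$ be a Borel right process on a Lusin space $E$. Fix $a\in E$ and put
\begin{gather*}
T_a:=\inf\{t>0:X_t=a\},\qquad K_a:=\sup\{t\ge0:X_t=a\},\\
h(x):=\bP^x\{T_a<\infty\},
\end{gather*}
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$. Until the end of
Section~\ref{s:bangbang} we assume that
\begin{itemize}
\item $a$ is transient: $\bP^a\{K_a<\infty\}=1$,
\item $a$ is regular: $\bP^a\{T_a=0\}=1$,
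\item $a$ is accessible: $h(x)>0$ for every $x\in E$.
\end{itemize}
Write $L$ for the local time at $a$. Its \emph{Campbell measure} is the
probability measure on $\Omega\times\bR_+$ defined by
\[
\bar\bP^x(d\omega,dt):=\frac{\bP^x(d\omega)\,dL_t(\omega)}{\bP^x[L_\infty]},
\]
and $\xi(\omega,t):=t$ is the time coordinate. Conditioning $X$ to be at $a$
at an independent exponential time with rate $\lambda$ is understood as
using $e^{-\lambda t}\,dL_t$ in place of $dL_t$. The resulting law has
density $e^{-\lambda\xi}/\bar\bP^x[e^{-\lambda\xi}]$ with respect to
$\bar\bP^x$, so it tends to $\bar\bP^x$ in total variation as
$\lambda\downarrow0$.

Section~\ref{s:campbell} fixes the setting and proves the first description
of this limit.

\begin{theorem}[Evans--Hening]\label{t:1}
For $x\in E$, $t\ge0$ and $\cF_t$-measurable $Z\ge0$,
\begin{equation}\label{e:main}
\bar\bP^x[Z\ind\{\xi>t\}]=\frac{1}{h(x)}\,\bP^x[Z\,h(X_t)].
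\end{equation}
The law $\bQ^x$ of $(X_t)_{0\le t<\xi}$ under $\bar\bP^x$ is also the law of
$(X_t)_{0\le t<K_a}$ under $\bP^x\{\,\cdot\mid T_a<\infty\}$.
\end{theorem}

Formula \eqref{e:main} says that $\bQ^x$ is the law of the Doob
$h$-transform of $X$. The \emph{bang-bang process} $X^b$ of
\cite[Section 5.3]{EH} is this process restarted from $a$ at each death.
That is, $X^b$ started at $x$ runs in turn through independent paths
$W_0,W_1,\ldots$, where $W_0$ has law $\bQ^x$ and the others have law
$\bQ^a$. The second description is proved in Section~\ref{s:bangbang}.

\begin{theorem}[Evans--Hening]\label{t:2}
Let $q$ be the mass that the It\^o measure of $X$ at $a$ gives to the
infinite excursions.
\begin{enumerate}
\item[(i)] Start $X^b$ at $x\in E$, and kill it when its local time at $a$
passes an independent exponential level with rate $q$. The resulting process
has law $\bQ^x$.
\item[(ii)] The process $X^b$ is right continuous, strong Markov, and
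recurrent: from any starting point it visits $a$ at arbitrarily large times.
It is a Borel right process whenever $h$ is Borel, and in particular
whenever the resolvent of $X$ has a density with respect to a
$\sigma$-finite measure.
\end{enumerate}
\end{theorem}

The proofs in \cite{EH} draw on the theory of killing at co-optional times
and the $h$-transform theorem for right processes \cite[\S62]{Sha}, on
Meyer's resurrection theorem \cite{Mey}, and on the Poisson process of
excursions. None of these is needed in our proofs of Theorems~\ref{t:1}
and~\ref{t:2}, where excursions serve only to name the constant $q$. The
resolvent density assumed in \cite[Theorem 1.2]{EH} is not needed for (i).
Furthermore, the argument in \cite{EH} stops once the local time of the
first piece $W_0$ is known to be exponential, leaving implicit its
independence from $X^b$. Our argument has no separate independence step.

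The derivation of \eqref{e:main} below is the same application of the Markov
property as in \cite{EH}, and the link between last exits and
$h$-transforms is classical \cite{MSW}. The simplification comes from
Proposition~\ref{p:count}. It shows by a short induction that $X^b$ has
density $h(X_t)e^{qL_t}/h(x)$ with respect to $X$, and both parts of
Theorem~\ref{t:2} are read off from that.

The closest earlier work is that of \c{C}etin \cite[Section 3]{Cet}. For
one-dimensional diffusions satisfying the Engelbert--Schmidt conditions, he
uses this same density to construct a recurrent diffusion by means of the
It\^o--Tanaka formula and Girsanov's theorem, and he remarks that it has the
law of $X^b$. The idea that restarting undoes killing goes back to
\cite{INW,Mey}. An exponential formula of the same type for resurrected
L\'evy processes is proved in \cite{CCR}.

Section~\ref{s:diffusion} is independent of the rest. It gives a short proof
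of \cite[Theorem 6.2]{EH}, on the scale, speed and killing measures of an
$h$-transformed diffusion.

\section{Campbell measures and last exit times}\label{s:campbell}

We work on the space $\Omega$ of right continuous paths in
$E\cup\{\partial\}$ that are absorbed at the cemetery $\partial$, with
lifetime $\zeta$ and shifts $\theta_t$. Put
$\cF^0_t:=\sigma(X_r:r\le t)$ and $\cF^0:=\sigma(X_r:r\ge0)$, and let
$(\cF_t)$ be the usual augmented filtration. The path $\kappa_t\omega$ agrees
with $\omega$ before time $t$ and equals $\partial$ from time $t$ on. Note
that $h(a)=1$, and set $h(\partial):=0$.

Recall that the local time at a regular state is a finite, continuous,
nondecreasing, adapted process $L$ with $L_0=0$ such that, almost surely,
for all $r<t$,
\begin{equation}\label{e:L}
\begin{gathered}
L_t=L_r+L_{t-r}\circ\theta_r,\\
L_t>L_r\iff X\text{ visits $a$ during }(r,t).
\end{gathered}
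\end{equation}
It is unique up to a constant factor, which we fix arbitrarily; see
\cite[\S V.3]{BG} and \cite[\S VI.45]{RW}. For $u\ge0$, the stopping time
$\gamma_u:=\inf\{t:L_t>u\}$ is finite exactly when $L_\infty>u$. In that
case $L_{\gamma_u}=u$. Also $X_{\gamma_u}=a$, because by \eqref{e:L} visits
to $a$ accumulate at $\gamma_u$ from the right.

\begin{lemma}\label{l:regen}
There is a constant $q\in(0,\infty)$ such that $\bP^x[L_\infty]=h(x)/q$ for
all $x$. For $x\in E$, the pair $(\kappa_\xi,\theta_\xi)$ has law
$\bQ^x\otimes\bP^a$ under $\bar\bP^x$.
\end{lemma}

\begin{proof}
The strong Markov property at $\gamma_u$ gives
\[
\bP^x\{L_\infty>u+v\}=\bP^x\{L_\infty>u\}\,\bP^a\{L_\infty>v\},
\qquad u,v\ge0.
\]
Under $\bP^a$ we have $0<L_\infty=L_{K_a}<\infty$, so $L_\infty$ is
exponential with some rate $q\in(0,\infty)$. Taking $u=0$ gives
$\bP^x\{L_\infty>v\}=h(x)e^{-qv}$, and the first claim follows.

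Let $F,G\ge0$ be $\cF^0$-measurable. Substitute $t=\gamma_u$ and use the
strong Markov property at $\gamma_u$ again:
\begin{align*}
\bP^x\Big[\int_0^\infty F(\kappa_t)G(\theta_t)\,dL_t\Big]
&=\int_0^\infty\bP^x\big[F(\kappa_{\gamma_u})G(\theta_{\gamma_u})
   \ind\{\gamma_u<\infty\}\big]\,du\\
&=\bP^x\Big[\int_0^\infty F(\kappa_t)\,dL_t\Big]\,\bP^a[G].
\end{align*}
Now divide by $\bP^x[L_\infty]$.
\end{proof}

This $q$ is the constant in Theorem~\ref{t:2}. Indeed, the It\^o measure
$\mathbf n$ is the intensity of excursions per unit of local time: under
$\bP^a$, the mean number of excursions in a set $A$ is
$\mathbf n(A)\,\bP^a[L_\infty]=\mathbf n(A)/q$. Exactly one excursion is
infinite (that is, never returns to $a$), so the infinite excursions have
mass $q$.

Call a set of the form
\[
C=\{X_{t_1}\in A_1,\ldots,X_{t_j}\in A_j\},\qquad t_1<\dots<t_j=t,
\]
with $A_1,\ldots,A_j$ Borel subsets of $E$, a \emph{cylinder ending at $t$}.
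Cylinders form a $\pi$-system that generates $\cF^0$, so they determine
probability measures on $\Omega$. Since $\partial\notin A_j$,
\begin{equation}\label{e:cyl}
\kappa_r\omega\in C\iff \omega\in C\text{ and }r>t.
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{t:1}]
We have $L_\infty-L_t=L_\infty\circ\theta_t$ and
$\{K_a>t\}=\{T_a\circ\theta_t<\infty\}$. By the Markov property at $t$,
\[
q\,\bP^x[Z(L_\infty-L_t)]=\bP^x[Z\,h(X_t)]=\bP^x[Z\ind\{K_a>t\}].
\]
Divide by $h(x)$. The first equality becomes \eqref{e:main}. Taking
$Z=\ind_C$ for a cylinder $C$ ending at $t$, and using \eqref{e:cyl} and
$\{K_a>t\}\subseteq\{T_a<\infty\}$, we get
\begin{equation}\label{e:Q}
\bQ^x(C)=\frac1{h(x)}\,\bP^x[\ind_C\,h(X_t)]
=\bP^x\{\kappa_{K_a}\in C\mid T_a<\infty\}.
\end{equation}
Hence the two laws coincide.
\end{proof}

\section{Bang-bang processes and their restarts}\label{s:bangbang}

\subsection{The law of the bang-bang process}

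If the path $w$ has finite lifetime, let $w\star\omega$ be the path equal to
$w(t)$ for $t<\zeta(w)$ and to $\omega(t-\zeta(w))$ for $t\ge\zeta(w)$. Thus
$X^b=W_0\star W_1\star\cdots$. Write $\bfP^x$ for the law of the sequence
$(W_i)$.

As $0<\xi<\infty$ almost surely, the lifetimes of the $W_i$ are positive and
finite. For $i\ge1$ they are i.i.d., so their sum diverges. Hence $X^b$ is a
right continuous $E$-valued path defined for all time, and it is at $a$ at
each of an unbounded sequence of restart times. Let $\bB^x$ be its law on
$\Omega$, and let $N_t<\infty$ be the number of restarts in $[0,t]$.

\begin{proposition}\label{p:count}
For $x\in E$, $t\ge0$, $n\ge0$ and $\cF^0_t$-measurable $Z\ge0$,
\begin{equation}\label{e:count}
\bfP^x[Z(X^b)\ind\{N_t=n\}]
=\frac1{h(x)}\,\bP^x\Big[Z\,h(X_t)\,\frac{(qL_t)^n}{n!}\Big].
\end{equation}
Consequently,
\begin{equation}\label{e:density}
\bB^x[Z]=\frac1{h(x)}\,\bP^x\big[Z\,h(X_t)\,e^{qL_t}\big].
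\end{equation}
\end{proposition}

\begin{proof}
The event $\{N_t=0\}$ says that $W_0$ is alive at time $t$, so the case
$n=0$ is \eqref{e:main}.

Suppose that \eqref{e:count} holds for some $n$ and all $x,t,Z$. Given
$W_0=w$ with $\zeta(w)\le t$, the rest of $X^b$ is a bang-bang process
started at $a$, and $N_t=n+1$ says that it restarts $n$ times in
$[0,t-\zeta(w)]$. Apply the induction hypothesis at the state $a$ to the
$\cF^0_{t-\zeta(w)}$-measurable function $Z(w\star\cdot)$. It shows that
$\bfP^x[Z(X^b)\ind\{N_t=n+1\}]$ equals
\[
\int_{\{\zeta\le t\}}\bQ^x(dw)\;
\bP^a\Big[Z(w\star X)\,h(X_{t-\zeta(w)})\,
\frac{(qL_{t-\zeta(w)})^n}{n!}\Big].
\]
By Lemma~\ref{l:regen}, we may take the two independent paths here to be the
parts before and after $\xi$ of a single path under $\bar\bP^x$. Since
$X_\xi=a$, the first part has lifetime $\xi$, and joining the two parts
restores that path. By the additivity of $L$, the last display is therefore
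\begin{multline*}
\bar\bP^x\Big[\ind\{\xi\le t\}\,Z\,h(X_t)\,\frac{(q(L_t-L_\xi))^n}{n!}\Big]\\
=\frac1{h(x)}\,\bP^x\Big[Z\,h(X_t)
\int_0^t\frac{(q(L_t-L_r))^n}{n!}\,q\,dL_r\Big].
\end{multline*}
Because $L$ is continuous, the inner integral is $(qL_t)^{n+1}/(n+1)!$. This
proves \eqref{e:count}, and summing over $n$ gives \eqref{e:density}.
\end{proof}

\subsection{Killing at an exponential local time}

We first identify the local time of $X^b$. Formula \eqref{e:density} extends
to the universal completion $\cF^*_t$ of $\cF^0_t$, so $\bB^x\ll\bP^x$ on
$\cF^*_t$. Take a version of $L$ adapted to $(\cF^*_t)$.\footnote{For
rational $r\ge0$, the $\sigma$-field $\cF^0_r$ is countably generated. The
Radon--Nikodym theorem with a parameter thus gives a function
$\ell_r(x,\omega)\ge0$, measurable for the product of the universal
$\sigma$-field on $E$ with $\cF^0_r$, such that $\ell_r(x,\cdot)=L_r$,
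$\bP^x$-a.s. The process $\sup_{r<t}\ell_r(X_0(\omega),\omega)$ is adapted to
$(\cF^*_t)$ and is indistinguishable from $L$.} The regularity of $a$, the
continuity and monotonicity of $L$, and the properties \eqref{e:L} for given
$r<t$ each concern a bounded time interval, so they pass from $\bP^x$ to
$\bB^x$. Thus the same path functional $L$ is the local time of $X^b$ at
$a$. This is also the normalization used in \cite{EH}, where the local time
of $X^b$ during its first piece is that of $X$.

\begin{proof}[\bf Proof of Theorem~\ref{t:2}(i)]
Given $X^b$, the killed process is alive at time $t$ with probability
$e^{-qL_t(X^b)}$. By \eqref{e:cyl}, \eqref{e:density} and \eqref{e:Q}, it
lies in a cylinder $C$ ending at $t$ with probability
\[
\bB^x[\ind_C\,e^{-qL_t}]=\frac1{h(x)}\,\bP^x[\ind_C\,h(X_t)]=\bQ^x(C).
\qedhere
\]
\end{proof}

\subsection{The Markov property}

Part (ii) is obtained in \cite{EH} from \cite{Sha} and \cite{Mey}. It also
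follows from \eqref{e:density} by the usual change of measure argument. We
use two basic facts about right processes \cite{Get,Sha}. Excessive
functions are almost surely right continuous along their paths. Conversely,
a normal, right continuous, strong Markov process on a Lusin space with a
Borel semigroup is a Borel right process.

\begin{proof}[\bf Proof of Theorem~\ref{t:2}(ii)]
Right continuity and recurrence were noted above, and $X^b_0=x$ almost
surely under $\bfP^x$. The function $h$ is excessive, because
$\bP^x[h(X_t)]=\bP^x\{K_a>t\}\uparrow h(x)$ as $t\downarrow0$. So
$M_t:=h(X_t)e^{qL_t}$ is right continuous. It is a $\bP^x$-martingale,
because the left side of \eqref{e:density} does not depend on $t$. By
optional stopping, \eqref{e:density} remains true with $t$ replaced by a
bounded $(\cF^0_{t+})$-stopping time $S$ and with $Z\ge0$ measurable for
$\cF^0_{S+}$.

For Borel $f\ge0$ put
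$P^b_tf(y):=\bB^y[f(X_t)]=\bP^y[f(X_t)M_t]/h(y)$. Since
$M_{S+t}=e^{qL_S}\,M_t\circ\theta_S$, the strong Markov property of $X$
gives
\begin{align*}
h(x)\,\bB^x[Zf(X_{S+t})]
&=\bP^x\big[Ze^{qL_S}\,(f(X_t)M_t)\circ\theta_S\big]\\
&=\bP^x[Z\,M_S\,P^b_tf(X_S)]
=h(x)\,\bB^x[Z\,P^b_tf(X_S)].
\end{align*}
For unbounded $S$, apply this to $S\wedge j$ and $Z\ind\{S<j\}$ and let
$j\to\infty$. Hence $X^b$ is strong Markov.

If $h$ is Borel, then $x\mapsto\bQ^x$ is a Borel kernel by \eqref{e:Q}. So is
$x\mapsto\bB^x$, since $\bB^x$ is the image of $\bQ^x\otimes\bB^a$ under
$\star$. Thus $X^b$ is a Borel right process. Finally, suppose that the
resolvent $(R_\lambda)$ of $X$ has a density with respect to $m$, and choose
a bounded Borel function $g$ with $g=h$, $m$-a.e. Then
$h=\lim_{\lambda\to\infty}\lambda R_\lambda h
=\lim_{\lambda\to\infty}\lambda R_\lambda g$ is Borel.
\end{proof}

\begin{example}
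Let $X$ be Brownian motion with drift $-\mu<0$, let $a=0$, and let $L$ be the
semimartingale local time. Then $h(x)=e^{2\mu(x\wedge0)}$ and $q=\mu$. By
\eqref{e:density}, the Cameron--Martin formula and Tanaka's formula, the
density of $\bB^x$ with respect to Wiener measure on $\cF^0_t$ is
\[
\exp\Big(-\mu\big(|X_t|-|x|-L_t\big)-\tfrac12\mu^2t\Big)
=\exp\Big(-\mu\int_0^t\sgn(X_r)\,dX_r-\tfrac12\mu^2t\Big).
\]
By Girsanov's theorem $X^b$ is Brownian motion with drift $-\mu\sgn(\cdot)$,
the classical bang-bang process. In \cite[Section 8]{EH} this identification
is made by comparing resolvents.
\end{example}

\section{One-dimensional diffusions: characteristics of an
\texorpdfstring{$h$}{h}-transform}\label{s:diffusion}

We recall the standard description of a regular diffusion on an open
interval $I$; see \cite[Chapter 4]{IM} and \cite[Chapter II]{BS}. For
$[b,c]\subset I$ and $x\in(b,c)$, put $T:=T_b\wedge T_c$ and
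\[
p_b(x):=\bP^x\{T_b<T_c\},\quad p_c(x):=\bP^x\{T_c<T_b\},\quad
e(x):=\bP^x[T\wedge\zeta].
\]
Write $D_s$ for the right derivative with respect to $s$. A triple $(s,m,k)$
gives the scale, speed and killing measures of the diffusion precisely when,
on every such interval $(b,c)$, the measure $p_b\,dp_c-p_c\,dp_b$ is a
positive multiple of $ds$ and
\begin{equation}\label{e:chars}
dD_sp_i-p_i\,k=0\quad(i=b,c),\qquad dD_se-e\,k=-m.
\end{equation}

Assume now that $X$ is transient and $k=0$. The Green function with respect
to $m$ of $X$ killed at $T$ is
\[
G(x,y)=\frac{(s(x\wedge y)-s(b))\,(s(c)-s(x\vee y))}{s(c)-s(b)},
\]
and the Green function $r_0$ of $X$ is the limit of $G$ as
$(b,c)\uparrow I$. In this section $h:I\to(0,\infty)$ is any excessive
function with $h(x_0)=1$. It has a \emph{representing measure} $\nu$
\cite[\S II.5]{BS}, for which
\begin{equation}\label{e:rep}
h(x)=\int_Ir_0(x,y)\,\rho(dy)+\alpha+\beta s(x),
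\qquad \rho(dy):=\frac{\nu(dy)}{r_0(x_0,y)}.
\end{equation}
The affine term accounts for the mass of $\nu$ at the ends of $I$. The
$h$-transform is the right process with laws $\tilde\bP^x$ such that
\begin{equation}\label{e:htransform}
\tilde\bP^x[Z\ind\{S<\zeta\}]
=\frac1{h(x)}\,\bP^x[Z\,h(X_S)\ind\{S<\zeta\}]
\end{equation}
for $(\cF^0_{t+})$-stopping times $S$ and $\cF^0_{S+}$-measurable $Z\ge0$
\cite[\S62]{Sha}.

\begin{theorem}[{\cite[Theorem 6.2]{EH}}]\label{t:3}
The $h$-transform is a regular diffusion with scale, speed and killing
measures
\[
d\tilde s=h^{-2}\,ds,\qquad \tilde m=h^2\,m,\qquad \tilde k=h\,\rho.
\]
\end{theorem}

\begin{proof}
By \eqref{e:htransform}, the transformed paths are continuous before $\zeta$
and reach every point of $I$ with positive probability. So the $h$-transform
is a regular diffusion. Apply \eqref{e:htransform} at $S=T$ to find its exit
probabilities, and at fixed times to evaluate
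$\tilde e(x)=\int_0^\infty\tilde\bP^x\{t<T\wedge\zeta\}\,dt$. The result is
\[
\tilde p_i=\frac{h(i)\,p_i}{h},\qquad \tilde e=\frac vh,
\qquad\text{where }v(x):=\int_{(b,c)}G(x,y)h(y)\,m(dy).
\]
In particular,
$\tilde p_b\,d\tilde p_c-\tilde p_c\,d\tilde p_b
=h(b)h(c)\,h^{-2}(p_b\,dp_c-p_c\,dp_b)$ is a positive multiple of
$d\tilde s$.

As functions of $s(x)$, both $G(x,y)$ and $r_0(x,y)$ are continuous and
affine on each side of $y$, and their slope drops by $1$ at $y$. So $h$ and
$v$ are concave functions of $s$, and
\[
dD_sh=-\rho,\qquad dD_sv=-h\,m,\qquad dD_sp_i=0.
\]
Let $u$ be $h(i)p_i$ or $v$. The quotient rule gives
$D_{\tilde s}(u/h)=h\,D_su-u\,D_sh$. The functions $h$ and $u$ are
continuous, and $D_su\,dh=D_su\,D_sh\,ds=D_sh\,du$. The product rule
therefore gives $dD_{\tilde s}(u/h)=h\,dD_su+u\,\rho$, that is,
\begin{equation}\label{e:lagrange}
dD_{\tilde s}(u/h)-(u/h)\,\tilde k=h\,dD_su.
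\end{equation}
The right side is $0$ for $u=h(i)p_i$ and is $-\tilde m$ for $u=v$. These
are the equations \eqref{e:chars} for the $h$-transform.
\end{proof}

\begin{remark}
The formulae of Theorem~\ref{t:3} have a long history; see
\cite[\S II.5]{BS} and \cite{LS,TT}. Equation \eqref{e:lagrange} is the
classical Lagrange identity. The proof in \cite{EH} also starts from
\eqref{e:chars}, and finds $\tilde p_i$ and $\tilde s$ as above. It then
splits $\tilde e$ according to whether the process dies before leaving
$(b,c)$, and differentiates the two parts over several pages. Writing
$\tilde e=v/h$ removes that calculation.
\end{remark}

\begin{thebibliography}{MSW72}

\bibitem[BG68]{BG}
R.~M. Blumenthal and R.~K. Getoor,
\emph{Markov processes and potential theory},
Academic Press, New York, 1968.

\bibitem[BS02]{BS}
A.~N. Borodin and P.~Salminen,
\emph{Handbook of Brownian motion: facts and formulae}, 2nd ed.,
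Birkh\"auser, Basel, 2002.

\bibitem[CCR24]{CCR}
M.~E. Caballero, L.~Chaumont, and V.~Rivero,
\emph{L\'evy processes resurrected in the positive half-line},
Electron. Commun. Probab. \textbf{29} (2024), article no.~71.

\bibitem[Cet18]{Cet}
U.~\c{C}etin,
\emph{Path transformations for local times of one-dimensional diffusions},
Stochastic Process. Appl. \textbf{128} (2018); arXiv:1603.01886.

\bibitem[EH19]{EH}
S.~N. Evans and A.~Hening,
\emph{Markov processes conditioned on their location at large exponential
times}, Stochastic Process. Appl. \textbf{129} (2019), no.~5;
arXiv:1607.03545.

\bibitem[Get75]{Get}
R.~K. Getoor,
\emph{Markov processes: Ray processes and right processes},
Lecture Notes in Math., vol.~440, Springer, Berlin, 1975.

\bibitem[IM96]{IM}
K.~It\^o and H.~P. McKean,
\emph{Diffusion processes and their sample paths},
Classics in Mathematics, Springer, Berlin, 1996.

\bibitem[INW66]{INW}
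N.~Ikeda, M.~Nagasawa, and S.~Watanabe,
\emph{A construction of Markov processes by piecing out},
Proc. Japan Acad. \textbf{42} (1966), 370--375.

\bibitem[LS90]{LS}
H.~Langer and W.~Schenk,
\emph{Generalized second-order differential operators, corresponding gap
diffusions and superharmonic transformations},
Math. Nachr. \textbf{148} (1990), 7--45.

\bibitem[Mey75]{Mey}
P.-A. Meyer,
\emph{Renaissance, recollements, m\'elanges, ralentissement de processus de
Markov}, Ann. Inst. Fourier (Grenoble) \textbf{25} (1975), 465--497.

\bibitem[MSW72]{MSW}
P.-A. Meyer, R.~T. Smythe, and J.~B. Walsh,
\emph{Birth and death of Markov processes},
Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol.~III,
Univ. California Press, 1972, pp.~295--305.

\bibitem[RW00]{RW}
L.~C.~G. Rogers and D.~Williams,
\emph{Diffusions, Markov processes, and martingales}, vol.~2,
Cambridge University Press, Cambridge, 2000.

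\bibitem[Sha88]{Sha}
M.~Sharpe,
\emph{General theory of Markov processes},
Academic Press, Boston, 1988.

\bibitem[TT12]{TT}
T.~Takemura and M.~Tomisaki,
\emph{$h$ transform of one-dimensional generalized diffusion operators},
Kyushu J. Math. \textbf{66} (2012), 171--191.

\end{thebibliography}

\end{document}
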